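\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ai}{\mathtt{A}_\infty}
\newcommand{\HH}{\mathtt{H}\,}
\newcommand{\Hom}{\mathtt{Hom}}
\newcommand{\Gtl}{\mathtt{Gtl}}
\newcommand{\Jac}{\mathtt{Jac}\,}
\newcommand{\Tw}{\mathtt{Tw}\,}
\newcommand{\Fuk}{\mathtt{Fuk}}
\newcommand{\fuk}{\mathtt{fuk}}
\newcommand{\mf}{\mathtt{mf}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\title[Mirror symmetry for punctured surfaces]{A short proof of noncommutative mirror symmetry for punctured surfaces}
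\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{B} Bocklandt proved that the matrix factorizations attached to the arrows of a consistent dimer model form the same $\Ai$-category as the corresponding arcs in the wrapped Fukaya category of the dual punctured surface. We give a short proof of this theorem, with its $\Z$-gradings and in every genus. Both sides are compared with one free dg-category, and the functor to matrix factorizations is read off from the factorization of $U^l-z^l$. The proof needs no Hochschild cohomology, no sums over trees and no finite covers.
\end{abstract}

\maketitle

\section{Introduction}

Homological mirror symmetry predicts that the wrapped Fukaya category of a punctured surface is a category of matrix factorizations. For punctured spheres this was established by Abouzaid, Auroux, Efimov, Katzarkov and Orlov \cite{AAEKO}. Bocklandt \cite{B} found a noncommutative version which reaches surfaces of higher genus. Every arrow $a$ of a dimer model $\Q$ gives a matrix factorization $P_a$ over the Jacobi algebra, and also an arc $L_a$ on the punctured surface of the dual dimer $\Q^\vee$. His theorem says that if $\Q$ is zigzag consistent and has a perfect matching, then the $\Z$-graded categories $\mf(\Q)$ and $\fuk(\Q^\vee)$ formed by these objects have isomorphic minimal models.

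The proof in \cite{B} constructs all higher products on a gentle category and matches them with all holomorphic polygons. It then classifies $\Ai$-structures on this category through its Hochschild cohomology, and calculates enough of the minimal model of $\mf(\Q)$ to apply the classification. As the classification has an extra hypothesis, the general case also requires a finite cover and an equivariant argument. Cho, Hong and Lau \cite[Chapter 10]{CHL} gave a second proof, in which the functor comes from the deformation theory of an immersed Lagrangian. They use Bocklandt's calculation of the cohomology of $\mf(\Q)$ to see that it is an equivalence. Their functor was later deformed by Bocklandt and van de Kreeke \cite{BK}.

In this paper we work instead with a free dg-category $\Omega$. It has one generator for every walk along the corners of a single face, and a one-line differential. We show that there are quasi-isomorphisms
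\[
\fuk(\Q^\vee)\longleftarrow\Omega\longrightarrow\mf(\Q).
\]
The left one requires only the ordinary product and one polygon for each face. The right one is a dg-functor given by a closed formula. To see that it is a quasi-isomorphism, we colour the vertices of the universal cover with two colours and show that the border between the colours consists of two zigzag rays. The perfect matching serves only to define the $\Z$-grading.

The three-punctured sphere shows how the functor looks. Here the Jacobi algebra is $\C[x,y,z]$, the potential is $xyz$ and $P_x$ is the factorization $x\cdot yz$. One face gives odd maps $P_x\to P_y\to P_z\to P_x$ with components $(1,-z)$, $(1,-x)$ and $(1,-y)$. The composite of two consecutive maps is the differential of the map with components $(0,-1)$. These three maps and three homotopies, together with those of the other face, are the only nonzero images of generators.

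We take three things from the literature: textbook facts on $\Ai$-categories, the definition of the wrapped Fukaya category in terms of polygons, and the existence of minimal paths in a consistent dimer together with cancellation. Each is stated before it is used. No lemma of \cite{B} enters the proof.

The paper is arranged as follows. After recalling $\Ai$-categories, dimers and gentle categories, we introduce $\Omega$ and show how to recognize it. We then treat the wrapped Fukaya category and the matrix factorizations in turn, and combine the two in Theorem \ref{main}.

\section{Acknowledgments}

Several ideas below are due to others. The part of $\Omega$ that belongs to one face is a version of the internal algebra of Ekholm and Ng \cite{EN}, and $\Omega$ is a Chekanov--Eliashberg algebra of the surface. B\"acke \cite{Backe} proved the surgery formula that relates such algebras to the wrapped Floer cohomology of surfaces, so Theorem \ref{Aside} is known in substance. We prove it directly. The idea of recognizing the $\Ai$-structure from the products around faces comes from \cite{AAEKO,B}, and Koszul duality is used to explain the mirror functor in \cite{BK}.

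The images under our functor of single corners are Bocklandt's cocycles, up to sign. The perfect matchings defined by minimal paths go back to Mozgovoy and Reineke \cite{MR}. For dimers on a disc they are related to zigzag paths by \c{C}anak\c{c}\i, King and Pressland \cite{CKP}. The proof of Lemma \ref{predecessor} is a mod $2$ form of Davison's winding argument \cite{D}. Our contribution is the functor of Lemma \ref{functor}, the colouring proof that it is a quasi-isomorphism, and the resulting route to the theorem.

\section{$\Ai$-categories}\label{ainf}

All categories are $\C$-linear, cohomologically unital and graded by $\Z$ or $\Z_2$. Morphisms and paths are composed from right to left. We use the signs of \cite{S}, so the $\Ai$-relations and the functor equations contain no signs when all inputs are odd. A dg-category is an $\Ai$-category with
\[
\mu_1(f)=(-1)^{\deg f}df,\qquad \mu_2(g,f)=(-1)^{\deg f}gf.
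\]
The second formula also defines the ordinary category underlying an $\Ai$-category that is \emph{minimal}, meaning that $\mu_1=0$. A \emph{quasi-isomorphism} is an $\Ai$-functor that is bijective on objects and on the cohomology of the hom-spaces. Between minimal categories this is the same as an $\Ai$-isomorphism.

We need the following facts from \cite[Sections 1 and 2]{S}.
\begin{itemize}
\item Every $\Ai$-category $\mathtt C$ is quasi-isomorphic to a strictly unital minimal one, its minimal model $\HH\mathtt C$.
\item Quasi-isomorphisms and quasi-equivalences have quasi-inverses.
\item The Yoneda functor $Y$ is a quasi-isomorphism from $\mathtt C$ to a dg-category. If $\mathtt C$ is strictly unital, the formula for $Y$ shows that $Y_1$ preserves identities and that $Y_k$ vanishes for $k\ge2$ when one input is an identity.
\end{itemize}
If $\mathtt C$ has an additional grading by a groupoid, the constructions in the first two items preserve it, because all choices in them can be made homogeneous.

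\section{Dimers and minimal paths}

\subsection{Dimers}
A \emph{dimer model} $\Q$ is a finite quiver in a closed connected oriented surface which cuts the surface into discs, the faces. Each face must be bounded by an oriented cycle of length at least $3$. A face is positive if this cycle runs anticlockwise and negative otherwise, so every arrow $a$ occurs once in a face of each sign. Let $\bar a_+$ and $\bar a_-$ be the paths from the head $h(a)$ to the tail $t(a)$ that complete $a$ to these two cycles. The \emph{Jacobi algebra} is
\[
A=\Jac\Q=\C\Q/\langle \bar a_+-\bar a_-\mid a\in\Q_1\rangle .
\]
Replacing a subpath $\bar a_\pm$ by $\bar a_\mp$ is called a \emph{flip at $a$}. The classes of paths under flips form a basis of $A$, and we write $\bar a$ for the class of $\bar a_\pm$. All face cycles starting at a given vertex are equal in $A$. The sum of these elements over the vertices is the central element $\ell$.

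A \emph{perfect matching} is a set $\cP$ of arrows with exactly one arrow in each face. It grades $A$, with $\deg_\cP a=2$ for $a\in\cP$ and $\deg_\cP a=0$ otherwise.

\subsection{Consistency}
Let $\tilde\Q$ be the lift of $\Q$ to the universal cover. From each of its arrows start two infinite paths whose pairs of consecutive arrows lie alternately in positive and negative faces. The dimer is \emph{zigzag consistent} if these two paths never share an arrow after the first. We use consistency only through the following result.

\begin{theorem}[{\cite[Section 6]{Bc}, \cite[Section 2]{D}}]\label{minimal}
Let $\Q$ be zigzag consistent. Then the universal cover of its surface is a plane, and the following hold for paths in $\tilde\Q$ up to flips.
\begin{enumerate}
\item A common first or last arrow can be cancelled from an equality of paths.
\item For any vertices $w,x$ there is a path $m(w,x)$ from $w$ to $x$ such that every path from $w$ to $x$ equals $\ell^nm(w,x)$ for a unique $n\ge0$.
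\end{enumerate}
\end{theorem}

The paths that represent some $m(w,x)$ are called \emph{minimal}. They are the paths that are not multiples of $\ell$, so subpaths of minimal paths are minimal. A trivial path admits no flips, hence it is the only minimal path from its vertex to itself. It follows that a minimal path visits no vertex twice.

\section{Corners and gentle categories}

\subsection{The gentle category}
A \emph{corner} $\alpha\colon c\to b$ consists of a face of $\Q$ and two arrows such that $b$ directly follows $c$ in that face. We then call $c$ a \emph{predecessor} of $b$ and $b$ a \emph{successor} of $c$. The corners are the arrows of a quiver $\R$ with vertex set $\Q_1$. At each vertex of $\R$, one corner of each sign arrives and one of each sign leaves.

A \emph{face path} is a nontrivial path in $\R$ whose corners all have the same sign. It stays in one face and may go around it many times. A \emph{zigzag path} is a path in $\R$, possibly trivial, whose signs alternate. The \emph{gentle category} $\Gtl$ is the path category of $\R$ modulo the face paths of length $2$. The zigzag paths form a basis for it.

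We grade $\Gtl$ by $\Z_2$ by making all corners odd. A \emph{degree function} assigns an odd integer $\deg\alpha$ to each corner such that the sum over each face of length $l$ is $l-2$. It refines the grading to a $\Z$-grading. Degree functions always exist: take $-1$ on one corner of each face and $1$ on the others.

\subsection{The dual surface}
For each face of length $l$ take an oriented $2l$-gon. Label its sides anticlockwise by the arrows and corners of the face, alternately and in the order in which they follow each other. Glue the two sides labelled by each arrow $a$, compatibly with the orientations, and call the resulting arc $L_a$. We direct $L_a$ anticlockwise in its positive polygon, and hence clockwise in its negative one.

The result is a compact oriented surface $\Sigma$ whose boundary is made of the corners. Walking along $\partial\Sigma$ in the positive direction, one passes alternately through positive and negative polygons. Thus the nontrivial zigzag paths are exactly the positive boundary paths between ends of arcs. If we shrink each boundary circle to a point, the arcs become the dual dimer $\Q^\vee$ of \cite{B}. The interior of $\Sigma$ is the surface of $\Q^\vee$ punctured at its vertices, and $\R$ is the rectified quiver of $\Q^\vee$.

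Because the arcs are contractible, the homotopy classes of paths in $\Sigma$ from one arc to another form a groupoid $\Pi$ with objects $\Q_1$. Every path in $\R$ has a class in $\Pi$.

\begin{lemma}\label{tree}
Each class in $\Pi$ contains at most one zigzag path. The class of a face path of length $k$, in a face of length $l$, contains one only if $k\equiv0$ or $k\equiv1 \pmod l$. In these cases it is the trivial path and the first corner, respectively.
\end{lemma}
\begin{proof}
The universal cover of $\Sigma$ is a tree of polygons, whose edges correspond to the lifted arcs. A lifted zigzag path enters a new polygon after every corner, so it follows the unique route without backtracking between its first and last arc. If these are sides of one polygon, it therefore has at most one corner.
\end{proof}

\section{A free dg-model}

\subsection{Definition and cohomology}
For a face path $p$, let $\delta_p$ be the identity of its starting point if $p$ goes exactly once around its face, and $0$ otherwise.

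\begin{definition}
The dg-category $\Omega$ has objects $\Q_1$. It is freely generated by one odd morphism $\xi_p$ for each face path $p$, with the same source and target as $p$. The differential is
\begin{equation}\label{omega}
d\xi_p=\delta_p+\sum_{p=p''p'}\xi_{p''}\xi_{p'},
\end{equation}
where the sum runs over all ways to cut $p$ into two face paths. Given a degree function we put $\deg\xi_{\alpha_k\cdots\alpha_1}=1+\sum_i(\deg\alpha_i-1)$, so that $d$ has degree $1$.
\end{definition}

In $d^2\xi_p$ the cubic terms cancel in pairs. If $p$ is longer than its face there are two more terms, with opposite signs, obtained by deleting the first or the last full turn from $p$. Both deletions leave the same path, so $d^2=0$.

For a zigzag path $\rho=\alpha_k\cdots\alpha_1$ let $\xi(\rho)=\xi_{\alpha_k}\cdots\xi_{\alpha_1}$, which is an identity if $k=0$. This is a cocycle.

\begin{lemma}\label{homega}
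The classes of the $\xi(\rho)$ form a basis of the cohomology of $\Omega$.
\end{lemma}
\begin{proof}
A monomial in $\Omega$ is a path in $\R$ that has been cut into face paths. A cut is compulsory between corners of opposite sign and optional between corners of equal sign. The $\xi(\rho)$ are the monomials whose path has no optional position. We show that the quotient of $\Omega$ by their span is acyclic.

Filter this quotient by the length of the path. On the associated graded complex the terms $\delta_p$ disappear, so the differential keeps the path and inserts one cut in all possible ways. Fix a path and one of its optional positions. The monomials that are cut there span a subcomplex. Inserting this cut is, up to signs, a bijection from the other monomials onto these. So the summand of this path is the cone of an isomorphism, and it is acyclic. The filtration is exhaustive and bounded below, and the lemma follows.
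\end{proof}

\subsection{Recognizing $\Omega$}
For a face path $p=\alpha_k\cdots\alpha_1$ we abbreviate $\mu_k(\alpha_k,\dots,\alpha_1)$ to $\mu(p)$, and likewise for functors.

\begin{definition}
A minimal strictly unital $\Ai$-structure on $\Gtl$ is \emph{polygonal} if for every face path $p$ we have $\mu(p)=\kappa_p\delta_p$ with $\kappa_p\in\C^*$.
\end{definition}

\begin{theorem}\label{recognize}
If $\mu$ is polygonal, then $(\Gtl,\mu)$ is quasi-isomorphic to $\Omega$ by a functor that fixes the objects. This holds for the $\Z_2$-grading and for the $\Z$-grading of any degree function.
\end{theorem}
\begin{proof}
Let $\alpha_1,\dots,\alpha_l$ be the corners of a face. The $\Ai$-relation for $(\alpha_1,\alpha_l,\dots,\alpha_1)$ has two nonzero terms, and it says that $\kappa_{\alpha_l\cdots\alpha_1}=\kappa_{\alpha_1\alpha_l\cdots\alpha_2}$. So the constant of a full turn depends only on the face. After rescaling one corner in each face we have $\mu(p)=\delta_p$ for all $p$.

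Let $Y\colon(\Gtl,\mu)\to\mathtt D$ be the Yoneda quasi-isomorphism to a dg-category. Since the higher $Y_k$ vanish on identities, the functor equation for the corners of $p$ reads
\[
-dY(p)-\sum_{p=p''p'}Y(p'')Y(p')=\delta_p .
\]
Hence $\xi_p\mapsto-Y(p)$ defines a dg-functor $\Omega\to\mathtt D$. In cohomology it sends $\xi(\rho)$ to $\pm Y_1(\rho)$, so by Lemma \ref{homega} it is a quasi-isomorphism.
\end{proof}

\begin{remark}\label{his}
The structure that Bocklandt puts on $\Gtl$ in \cite[Section 6]{B} is polygonal. Its defining rule removes a full turn from the sequence of inputs, which gives $\pm\id$ on one turn and $0$ on the other face paths. Thus Theorem \ref{recognize} identifies every polygonal structure with his, with no need for a $\Z$-grading or for his well-behavedness condition. His structure plays no other role below.
\end{remark}

\section{The wrapped Fukaya category}

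In this section $\Q$ need not be consistent. Fix a degree function.

\subsection{Grading and wrapping}
Choose a collar of $\partial\Sigma$ with coordinates $(r,\theta)$, $0\le r\le1$, in which $\partial\Sigma$ is $r=1$ and the arcs are radial. Let $\theta$ increase by $1$ along each corner.

We choose a nowhere zero vector field $X$ as follows. It is positively tangent to each $L_a$. In the collar it is independent of $r$, and along a corner $\alpha$ it makes $\deg\alpha$ anticlockwise half turns relative to the radial direction. These conditions are compatible because $\deg\alpha$ is odd. Around the boundary of a $2l$-gon with right angles, $X$ then turns through $2\pi-l\pi+(l-2)\pi=0$, so it extends over the polygon. We grade each $L_a$ by giving it phase $0$ relative to $X$.

Let $\Fuk_X(\Sigma)$ be the wrapped Fukaya category graded by $X$, and $\fuk_X(\Q^\vee)$ its full subcategory on the $L_a$. The degrees modulo $2$ depend only on the orientations, and we drop the $X$ when we reduce to them.

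Fix an irrational $\lambda>1$. For $n\ge0$ let $L_a^n$ be the following copy of $L_a$. Outside the collar it runs straight through a thin strip around $L_a$, turned anticlockwise by a small angle that increases with $n$. In the collar each end continues along a straight segment, up to the boundary point $n\lambda$ further than the corresponding end of $L_a$. We smooth these arcs, make them radial very near $\partial\Sigma$ and put them in general position. Outside the collar, two copies of the same arc cross once and copies of different arcs are disjoint.

We use the definition of the wrapped category by localization, due to Abouzaid and Seidel, as given in \cite[Section 3]{GPS}. It agrees with the definition by a quadratic Hamiltonian \cite[Proposition 2.6]{Sy}. In our situation it amounts to the following.
\begin{itemize}
\item There is a directed $\Ai$-category $\cO$ with objects $L_a^n$. For $i>j$ the space $\Hom_\cO(L_a^i,L_b^j)$ has the intersection points as a basis, and the only other morphisms are multiples of identities. The products count, with signs, the immersed polygons with convex corners whose sides lie on the given arcs in anticlockwise order \cite[Section 13]{S}.
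\item The isotopy from $L_a^n$ to $L_a^{n+1}$ gives a continuation element $L_a^{n+1}\to L_a^n$. For a small isotopy of an arc this is the single crossing point, up to sign. In general it is the product of these over a subdivision into small steps.
\item The localization $\cW$ of $\cO$ at the continuation elements is quasi-equivalent to $\fuk_X(\Q^\vee)$. By \cite[Lemma 3.37]{GPS}, the functor $\cO\to\cW$ identifies the cohomology of $\Hom_\cW(L_a^n,L_b^j)$ with the direct limit over $i$ of the cohomology of $\Hom_\cO(L_a^i,L_b^j)$.
\end{itemize}
Every intersection point has a class in $\Pi$. As polygons are contractible, $\cO$ is graded by $\Pi$. The continuation elements have trivial class, so $\cW$ is graded by $\Pi$ too. By Section \ref{ainf} we get a $\Pi$-graded functor
\[
\Phi\colon\cO\to\cW\to\HH\fuk_X(\Q^\vee).
\]

\subsection{The products}

\begin{lemma}\label{product}
The graded category underlying $\HH\fuk_X(\Q^\vee)$ is isomorphic to $\Gtl$, compatibly with the classes in $\Pi$.
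\end{lemma}
\begin{proof}
We work in the universal cover of $\Sigma$, and let $i>j$. Lifts of $L_a^i$ and $L_b^j$ cross in the collar exactly when an end of the first has overtaken an end of the second. So there is one intersection point $y_\rho$ for each zigzag path $\rho$ from $a$ to $b$ of length less than $(i-j)\lambda$. The trivial path accounts for the crossing outside the collar. By Lemma \ref{tree} two lifts meet at most once, and hence $\mu_1=0$ in $\cO$.

Suppose that $y_\rho$ and $y_\sigma$ are composable and that $\sigma\rho$ is a zigzag path, where $\rho$ or $\sigma$ may be trivial. The three lifts $K_0,K_1,K_2$ involved cross pairwise once. Each has an end on a boundary line along which $\sigma\rho$ runs, and in the positive direction these ends appear in the order $K_2,K_1,K_0$. So the lifts are arranged like three straight chords of a disc, with ends in the anticlockwise order $2,1,0,2,1,0$. Such chords bound exactly one triangle, and its sides are $K_0,K_1,K_2$ in anticlockwise order. Therefore
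\[
\mu_2(y_\sigma,y_\rho)=\pm y_{\sigma\rho}.
\]

This argument applies equally to the copies of $L_a$ between $L_a^n$ and $L_a^{n+1}$. So each continuation element is, up to sign, the point of the trivial path, and the maps in the direct limit send $y_\rho$ to $\pm y_\rho$. The limit thus has a basis indexed by all zigzag paths, and the element of a path is the product of the elements of its corners, up to sign. The product of two consecutive corners of a face is zero, because by Lemma \ref{tree} its class contains no basis element.

Finally let $\alpha\colon c\to b$ be a corner. At $y_\alpha$ the phases of $L_c^1$ and $L_b$ relative to $X$ are $\pi(\eta-\deg\alpha)$ and $0$, where $0<\eta<\frac12$ comes from the slope of $L_c^1$. The degree of $y_\alpha$ is therefore $\lceil\deg\alpha-\eta\rceil=\deg\alpha$.
\end{proof}

\begin{theorem}\label{Aside}
The structure on $\HH\fuk_X(\Q^\vee)\cong\Gtl$ is polygonal. Hence $\fuk_X(\Q^\vee)$ is quasi-isomorphic to $\Omega$.
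\end{theorem}
\begin{proof}
Let $p$ be a face path of length $k$ in a face of length $l$. By Lemma \ref{tree}, $\mu(p)$ vanishes unless $k\equiv0$ or $k\equiv1\pmod l$. In the second case it is a multiple of a corner. It is even and corners are odd, so it is zero. If $k=nl$ it is a multiple of an identity and has degree $n(l-2)+2-nl=2-2n$, so it is zero unless $n=1$.

It remains to show that $\mu(p)\ne0$ for a full turn $p=\alpha_l\cdots\alpha_1$, where $\alpha_i\colon a_{i-1}\to a_i$ and $a_l=a_0$. Lift the polygon of this face, and let $K_i$ be the lift of $L_{a_i}^{l-i}$ along its side $a_i$, for $0\le i\le l$. By Lemma \ref{tree} the only crossings among these arcs are the points $y_{\alpha_i}\in K_{i-1}\cap K_i$ and the point $y\in K_0\cap K_l$ of the trivial path.

The segments between these points form a simple closed curve, which is the only possible boundary of a polygon with these corners. It runs anticlockwise along $K_0,\dots,K_l$ around the centre of the lifted face. It turns left at $y_{\alpha_i}$, because it goes out along $K_{i-1}$ and returns along $K_i$, which has the smaller slope $d\theta/dr$. It turns left at $y$, because $K_0$ is turned anticlockwise from $K_l$. So in $\cO$ we have
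\[
\mu_l(y_{\alpha_l},\dots,y_{\alpha_1})=\pm y .
\]

Now write out the functor equation of $\Phi$ for these inputs. Consider a block of $k$ consecutive inputs with $1<k<l$. The product of $\cO$ vanishes on it, as $K_i$ and $K_{i+k}$ are disjoint. So does $\Phi_k$, by Lemma \ref{tree}. Both categories have $\mu_1=0$, so what is left of the equation is
\[
\mu_l(\Phi_1y_{\alpha_l},\dots,\Phi_1y_{\alpha_1})=\pm\Phi_1y .
\]
The right hand side is invertible, because $y$ is a product of continuation elements up to sign. Each $\Phi_1y_{\alpha_i}$ is a multiple of $\alpha_i$, so $\mu(p)\neq0$. The last statement follows from Theorem \ref{recognize}.
\end{proof}

\section{Matrix factorizations of a consistent dimer}

\subsection{The functor}
For an arrow $a$ let $P_a$ be the left $A$-module with even part $Ah(a)$ and odd part $At(a)$. Let $D$ be the odd endomorphism that multiplies on the right by $a$ on the even part and by $\bar a$ on the odd part. Then $D^2=\ell$, so $P_a$ is a matrix factorization of $\ell$. The dg-category $\mf(\Q)$ has the $P_a$ as objects, all module maps as morphisms, and differential $df=Df-(-1)^{\deg f}fD$.

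Given a perfect matching $\cP$, we put the generator $h(a)$ in degree $0$ and the generator $t(a)$ in degree $1-\deg_\cP a$. Then $D$ has degree $1$, and we obtain a $\Z$-graded category $\mf(\Q,\cP)$. The matching also defines a degree function
\begin{equation}\label{degree}
\deg(\alpha\colon c\to b)=1-\deg_\cP b .
\end{equation}

Consider a face with consecutive arrows $a_i$, $i\in\Z/l$, and put $V=\bigoplus_iAh(a_i)$. Since $t(a_{i+1})=h(a_i)$, both the even and the odd part of $\bigoplus_iP_{a_i}$ are copies of $V$. Let $U\colon V\to V$ map the summand $i$ to the summand $i-1$ by right multiplication with $a_i$. Then $U^l=\ell$, and with the even part written first we have
\[
D=\begin{pmatrix}0&U^{l-1}\\U&0\end{pmatrix}.
\]
Take an even central variable $z$ and define odd maps $f_k$ by
\begin{equation}\label{series}
D-\sum_{k\ge1}z^kf_k=
\begin{pmatrix}0&U^{l-1}+zU^{l-2}+\dots+z^{l-1}\\U-z&0\end{pmatrix}.
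\end{equation}
The map $f_k$ sends $P_{a_i}$ to $P_{a_{i+k}}$. We call this component $f_p$, where $p$ is the path of length $k$ in this face that starts at $a_i$.

\begin{lemma}\label{functor}
The assignment $a\mapsto P_a$, $\xi_p\mapsto f_p$ is a dg-functor $F\colon\Omega\to\mf(\Q)$. For a perfect matching $\cP$ and the degree function \eqref{degree}, it is a $\Z$-graded functor to $\mf(\Q,\cP)$.
\end{lemma}
\begin{proof}
The square of \eqref{series} is $U^l-z^l=\ell-z^l$. Comparing coefficients of $z^k$ shows that $Df_k+f_kD-\sum_{i+j=k}f_if_j$ is the identity for $k=l$ and zero otherwise. This is \eqref{omega}.

On the even part of $P_{a_i}$, only $f_1$ is nonzero. It is the identity $Ah(a_i)\to At(a_{i+1})$, which has degree $1-\deg_\cP a_{i+1}$. On the odd part, $f_k$ is zero for $k\ge l$. For $k<l$ it multiplies, up to sign, by the arrows of the face other than $a_i,\dots,a_{i+k}$, so it has degree $1-\sum_{j=1}^k\deg_\cP a_{i+j}$. In both cases this is $\deg\xi_p$.
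\end{proof}

\subsection{Colouring the universal cover}
From now on $\Q$ is zigzag consistent. In this subsection we work in $\tilde\Q$, and we fix an arrow $a$ with tail $u$ and head $v$.

For a vertex $w$ and an arrow $b$, define $n_w(b)$ by the first of the equations
\[
b\,m(w,t(b))=\ell^{n_w(b)}m(w,h(b)),\qquad
\bar b\,m(w,h(b))=\ell^{1-n_w(b)}m(w,t(b)).
\]
The exponents in these two equations add up to $1$ because $\bar bb=\ell$. So the second equation holds too, and $n_w(b)\in\{0,1\}$. Going once around a face multiplies by $\ell$, which gives
\begin{equation}\label{matching}
\text{each face has exactly one arrow $b$ with $n_w(b)=1$.}
\end{equation}
In the same way we define the \emph{colour} $\eps(x)\in\{0,1\}$ of a vertex $x$ by
\begin{equation}\label{colour}
m(v,x)\,a=\ell^{\eps(x)}m(u,x),\qquad m(u,x)\,\bar a=\ell^{1-\eps(x)}m(v,x).
\end{equation}
A nontrivial closed path is not minimal, so $\eps(u)=1$ and $\eps(v)=0$. Calculating $b\,m(v,t(b))\,a$ in two ways gives
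\begin{equation}\label{jump}
\eps(h(b))-\eps(t(b))=n_u(b)-n_v(b).
\end{equation}

Call an arrow \emph{mixed} if its ends have different colours. By \eqref{matching} and \eqref{jump}, \emph{a face contains at most two mixed arrows}. The arrow $a$ is mixed, with $n_v(a)=1$. A predecessor $c$ of $a$ has $n_v(c)=0$ by \eqref{matching}, and it has $n_u(c)=1$ because it ends in $u$. So \emph{both predecessors of $a$ are mixed}.

\begin{lemma}\label{connected}
Every mixed arrow is linked to $a$ by a sequence of mixed arrows in which neighbours share a face.
\end{lemma}
\begin{proof}
Let $b$ be mixed with head $x$, and choose $w\in\{u,v\}$ with $n_w(b)=0$. The function $n_w$ vanishes on the arrows of a minimal path starting in $w$, so by \eqref{jump} the colour is monotone along such a path. One minimal path from $w$ to $x$ ends in $b$. Hence $\eps(x)\ne\eps(w)$, and every minimal path from $w$ to $x$ has exactly one mixed arrow. By \eqref{colour} one of these paths begins with $a$ (if $w=u$) or with $\bar a_+$ (if $w=v$). Its mixed arrow lies in a face of $a$.

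These two paths are connected by flips. If a flip at $e$ changes the mixed arrow, then the old and the new one lie in $\bar e_+$ and $\bar e_-$. In that case $e$ is mixed and shares a face with each of them.
\end{proof}

\begin{lemma}\label{predecessor}
Every mixed arrow has a mixed predecessor.
\end{lemma}
\begin{proof}
Let $b$ be mixed, with tail $x$ and predecessors $c_+$ and $c_-$. Name the ends of $a$ as $w$ and $w'$ so that $n_w(b)=0$ and $n_{w'}(b)=1$. By \eqref{jump} and \eqref{colour} we have $m(w',x)=m(w,x)\,q$, where $q=a$ if $w'=u$ and $q=\bar a_+$ if $w'=v$.

Suppose that neither predecessor is mixed. Then $n_w(c_\pm)=n_{w'}(c_\pm)=0$, so there are minimal paths $p_\pm$ from $w$ to $x$ that end in $c_\pm$. Let $s$ be a minimal path from $w'$ to $h(b)$. The paths $p_\pm q$ and $\bar b_\pm s$ all represent $m(w',x)$, and we join them in a closed chain of flips
\[
p_+q\ \sim\ p_-q\ \sim\ \bar b_-s\ \sim\ \bar b_+s\ \sim\ p_+q .
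\]
All paths in the chain are minimal, so they visit $x$ only at the end. In particular a flip at $b$ can only take place at the end of a path.

The first step is done by flips from $p_+$ to $p_-$. None of them is at $b$, since a minimal path from $w$ that ends in $\bar b$ would give $n_w(b)=1$. In the second and the fourth step the two paths have the same last arrow. By cancellation they are connected by flips that do not involve this arrow, so again none is at $b$. The third step is a single flip at $b$.

Say that a flip at $e$ \emph{sweeps} the two faces of $e$. It changes the path, viewed as a $1$-chain modulo $2$, by the boundary of these two faces. So the sum of all faces swept in a closed chain is a finite $2$-cycle modulo $2$. In the plane such a cycle is zero, and therefore every face is swept an even number of times.

But consider the positive face of $b$. A flip at any other arrow of this face involves a path that contains $b$, and no path in our chain leaves $x$. So this face is swept exactly once, which is a contradiction.
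\end{proof}

Corners and zigzag paths are defined for $\tilde\Q$ just as for $\Q$.

\begin{lemma}\label{rays}
An arrow $b$ is mixed if and only if there is a zigzag path from $b$ to $a$. This path is then unique.
\end{lemma}
\begin{proof}
Follow either of the two zigzags backwards from $a$, and call its arrows $a=b_0,b_1,b_2,\dots$. We know that $b_0$ and $b_1$ are mixed. Suppose that $b_{j-1}$ and $b_j$ are. In the face of the corner $b_j\to b_{j-1}$ the predecessor of $b_j$ is a third arrow, because faces have length at least $3$. It is therefore not mixed. By Lemma \ref{predecessor} the predecessor in the other face is mixed, and this is $b_{j+1}$.

So all arrows on the two zigzags are mixed. Each face that contains one of them contains two of them, and hence no further mixed arrow. By Lemma \ref{connected} there are no other mixed arrows.

Suppose that two different zigzag paths lead from $b$ to $a$. If one is an initial piece of the other, then $a$ has a mixed successor, as well as two mixed predecessors. Otherwise they start with different corners, and $b$ has two mixed successors, as well as a mixed predecessor. In both cases some face contains three mixed arrows, which is impossible.
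\end{proof}

\subsection{The cohomology of $\mf(\Q)$}

\begin{theorem}\label{Bside}
If $\Q$ is zigzag consistent, then $F\colon\Omega\to\mf(\Q)$ is a quasi-isomorphism.
\end{theorem}
\begin{proof}
Fix $a\in\Q_1$ and a lift of it, and colour $\tilde\Q$ as above. Let $M=At(a)/Aa$, placed in odd degree with $D=0$. The projection $P_a\to M$ commutes with $D$, and its kernel is $Ah(a)\oplus Aa$. By cancellation $D\colon Ah(a)\to Aa$ is an isomorphism, and its inverse contracts this kernel. As $P_b$ is projective, the map
\[
\Hom(P_b,P_a)\to\Hom(P_b,M)=t(b)M\oplus h(b)M
\]
is a quasi-isomorphism for every $b\in\Q_1$. Up to sign, the differential on the right is left multiplication by $b$ on the first summand and by $\bar b$ on the second.

Lifting paths shows that $At(a)$ has the basis $\ell^nm(u,x)$, with $n\geq0$ and $x\in\tilde\Q_0$. Such an element lies in $Aa$ exactly when $n>0$ or $\eps(x)=0$. Hence $M=\bigoplus_xM_x$, where $M_x=\C\,m(u,x)$ if $\eps(x)=1$ and $M_x=0$ otherwise. The complex $\Hom(P_b,M)$ is the direct sum, over all lifts $\tilde b$ of $b$, of the complexes
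\[
N_{\tilde b}=\bigl(M_{t(\tilde b)}\rightleftarrows M_{h(\tilde b)}\bigr).
\]
If both ends of $\tilde b$ have colour $0$, this complex is zero. If both have colour $1$, then by the definition of $n_u(\tilde b)$ one of its maps is an isomorphism, so it is acyclic. If $\tilde b$ is mixed, it is one-dimensional. Thus the cohomology is the sum of the lines $N_{\tilde b}$ with $\tilde b$ mixed.

Now let $\tilde c\to\tilde b$ be a lift of a corner $\alpha\colon c\to b$ such that both arrows are mixed. Write its face cycle as $\tilde b\tilde cr$. By \eqref{series}, composition with $f_\alpha$ maps $N_{\tilde b}$ to $N_{\tilde c}$, through the identity $M_{t(\tilde b)}\to M_{h(\tilde c)}$ and through $-r\colon M_{h(\tilde b)}\to M_{t(\tilde c)}$. We claim that this map is nonzero. This is clear if $t(\tilde b)$ has colour $1$. Otherwise $h(\tilde b)$ and $t(\tilde c)$ have colour $1$, and $n_u(\tilde b)=1$ by \eqref{jump}. Then $n_u$ vanishes on the arrows of $r$ by \eqref{matching}. So $r\,m(u,h(\tilde b))=m(u,t(\tilde c))$, which proves the claim.

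The identity of $P_a$ gives the element $m(u,u)$, which spans the line of the chosen lift of $a$. Let $\rho$ be a zigzag path from $b$ to $a$. Lift it so that it ends in the chosen lift, and let $\tilde b$ be its start. All arrows on the way are mixed by Lemma \ref{rays}, so by the claim and induction $F\xi(\rho)$ spans $N_{\tilde b}$. By the same lemma, $\rho\mapsto\tilde b$ is a bijection onto the mixed lifts of $b$. So $F$ maps the basis of Lemma \ref{homega} to a basis.
\end{proof}

\section{Mirror symmetry for dual dimers}

\begin{theorem}\label{main}
Let $\Q$ be a zigzag consistent dimer model, on a surface of any genus.
\begin{enumerate}
\item The $\Z_2$-graded categories $\mf(\Q)$ and $\fuk(\Q^\vee)$ are quasi-isomorphic, with $P_a$ corresponding to $L_a$.
\item For every perfect matching $\cP$ there is a vector field $X$ on $\Sigma$ such that the same holds for the $\Z$-graded categories $\mf(\Q,\cP)$ and $\fuk_X(\Q^\vee)$.
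\end{enumerate}
In both cases the two minimal models are $\Ai$-isomorphic to each other and to $\Gtl$ with any polygonal structure, in particular the one of \cite{B}.
\end{theorem}
\begin{proof}
For (2) take the degree function \eqref{degree} and its vector field $X$. By Theorem \ref{Aside}, Lemma \ref{functor} and Theorem \ref{Bside}, both categories are quasi-isomorphic to the $\Z$-graded category $\Omega$. For (1) apply Theorem \ref{Aside} with any degree function, reduce the grading modulo $2$ and use Theorem \ref{Bside}. The last statement follows from Theorem \ref{recognize} and Remark \ref{his}, because a quasi-isomorphism between minimal categories is an $\Ai$-isomorphism.
\end{proof}

The passage to the whole wrapped category is standard.

\begin{corollary}
For every zigzag consistent dimer $\Q$, the categories of twisted complexes $\Tw\mf(\Q)$ and $\Tw\Fuk(\Sigma)$ are quasi-equivalent.
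\end{corollary}
\begin{proof}
The arcs $L_a$ cut $\Sigma$ into discs, so they are the cocores of the $1$-handles in a Weinstein handle decomposition. The cocores of the critical handles generate the wrapped Fukaya category of a Weinstein manifold \cite[Theorem 1.1]{CDGG}. Hence $\Tw\fuk(\Q^\vee)\to\Tw\Fuk(\Sigma)$ is a quasi-equivalence, and Theorem \ref{main} applies.
\end{proof}

\end{document}
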